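\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Spectral distributions above the Wigner scale]{Large Deviations for Spectral Distributions above the Wigner Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large deviation principles for the distribution of the eigenvalues of a symmetric $n\times n$ matrix with independent identically distributed light-tailed entries, at scales that exceed $\sqrt n$ by any factor tending to infinity. For every sub-Gaussian law and every scale strictly between $\sqrt n$ and $n$, the principle holds with speed $n^2$ and an explicit rate function. For tails $e^{-c|x|^\beta}$ with $\beta>2$ we obtain a principle for the whole empirical spectral measure. The lower bounds rest on a deterministic theorem: any two centered distributions with the same variance can be prescribed, one for the entries and one for the rescaled eigenvalues of a large symmetric matrix. At the scale $\sqrt n$ itself, this identifies the spectral distributions that have a finite rate for random sign matrices.
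\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{x_{i,j}\}$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, with a common nondegenerate distribution $\mu$. For a symmetric matrix $A$ with eigenvalues $\lambda_1(A)\ge\dots\ge\lambda_n(A)$ we write
$$
L(A)=\frac1n\sum_j\delta_{\lambda_j(A)},\qquad E(A)=\frac1{n^2}\sum_{i,j}\delta_{A_{i,j}}
$$
for the distributions of its eigenvalues and of its entries. If $\mu$ has finite variance, then $L(X/\sqrt n)$ converges to a semicircle law. One would like to know the probability that the eigenvalues follow some other distribution.

For Gaussian $\mu$ the answer was found by Ben Arous and Guionnet \cite{BG}, from the explicit joint density of the eigenvalues. Bordenave and Caputo \cite{BC} treated tails $e^{-c|x|^\beta}$ with $\beta<2$, and Augeri \cite{A2} treated sparse matrices. For bounded or other light-tailed entries the question is a well known open problem; see \cite{G}. The results available for such entries concern extreme eigenvalues. Chatterjee and Varadhan \cite{CV} proved a large deviation principle with speed $n^2$ for the eigenvalues of order $n$. At order $\sqrt n$, the largest eigenvalue was studied in \cite{GH,AGH,CDG}. Husson and Ko \cite{HK} allowed a sublinear number of outliers of that order when $\mu$ is sharp sub-Gaussian, in which case the rate is the Gaussian one.

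We consider the scales $a_n$ with $a_n/\sqrt n\to\infty$, however slowly. Assume that
\begin{equation}\label{subg}
\int e^{\theta x^2}\mu(dx)<\infty\quad\text{for some }\theta>0 .
\end{equation}
Let $\cM$ be the space of measures on $\bbR\setminus\{0\}$ that are finite outside every neighborhood of $0$. As in \cite{CV}, convergence is tested against bounded continuous functions that vanish near $0$. We put $m_2(\rho)=\int y^2\rho(dy)$; the sets $\{m_2\le x\}$ are compact in $\cM$. To describe about $k_n$ eigenvalues of order $a_n$ we use
$$
\rho_n(X)=\frac1{k_n}\sum_{j:\lambda_j(X)\ne0}\delta_{\lambda_j(X)/a_n}\in\cM .
$$
Let $\bar x$ be the mean of $\mu$, and let $h(x)=\sup_\theta[\theta x-\log\int e^{\theta y}\mu(dy)]$ be its Cram\'er function. Define
\begin{equation}\label{defH}
H(x)=\inf\Big\{\int h\,d\tau:\ \Var\tau\ge x\Big\},\qquad
c_\mu=\inf_{x\ne\bar x}\frac{h(x)}{(x-\bar x)^2},
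\end{equation}
where $\tau$ runs over the finitely supported probability measures on $\bbR$. By \eqref{subg} we have $c_\mu>0$; in fact $1/(2c_\mu)$ is the best sub-Gaussian variance proxy of $\mu$. Put $H_r(x)=H(rx)/r$ for $r>0$, $H_0(x)=c_\mu x$, and $H_r(\infty)=\infty$.

\begin{theorem}\label{main}
Assume \eqref{subg}. Let $a_n/\sqrt n\to\infty$, $k_n\to\infty$ and $k_na_n^2/n^2\to r\in[0,\infty)$. Then $\rho_n(X)$ satisfies the large deviation principle on $\cM$ with speed $k_na_n^2$ and good rate function
$$
J(\rho)=\tfrac12H_r(m_2(\rho)).
$$
That is, for closed $C$ and open $U$,
\begin{align*}
\limsup_{n\to\infty}\frac1{k_na_n^2}\log\bbP[\rho_n(X)\in C]&\le-\inf_CJ,\\
\liminf_{n\to\infty}\frac1{k_na_n^2}\log\bbP[\rho_n(X)\in U]&\ge-\inf_UJ .
\end{align*}
\end{theorem}

The choice $k_n=n^2/a_n^2$ gives a principle with speed $n^2$ at every scale $\sqrt n\ll a_n\ll n$. For example, if $1\ll k\ll n$, $x>0$ and $H$ is continuous at $x^2$, then
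$$
\frac1{n^2}\log\bbP\Big[\lambda_k(X)\ge\frac{xn}{\sqrt k}\Big]\longrightarrow-\frac12H(x^2).
$$
It was suggested in \cite{CV} that the intermediate scales would show Gaussian behavior. When the number of eigenvalues grows, the rate is indeed quadratic for $r=0$, but with the variance proxy in place of the variance. For $r>0$ it is in general not quadratic.

If the entries are unbounded, the whole spectrum can be of order $a_n$. Suppose that, as $t\to\infty$,
\begin{equation}\label{weib}
-\log\mu([t,\infty))\sim c_+t^\beta,\qquad-\log\mu((-\infty,-t])\sim c_-t^\beta,
\end{equation}
with $c_\pm\in(0,\infty)$. Let $V(x)=c_+x_+^\beta+c_-x_-^\beta$, and let $c_*$ be the infimum of $\int V\,d\tau$ over finitely supported $\tau$ of variance $1$. For $\beta>2$ we have $c_*\ge\min(c_+,c_-)$, with equality if $c_+=c_-$. The next result concerns the exponents on the other side of $2$ from those in \cite{BC}.

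\begin{theorem}\label{main2}
Assume \eqref{weib} with $\beta>2$, and let $t_n=a_n/\sqrt n\to\infty$. Then $L(X/a_n)$ satisfies the large deviation principle in the weak topology, with speed $n^2t_n^\beta$ and good rate function
$$
J_\beta(\nu)=\begin{cases}\frac12c_*\,m_2(\nu)^{\beta/2}&\text{if }m_2(\nu)<\infty\text{ and }\int y\,\nu(dy)=0,\\ \infty&\text{otherwise.}\end{cases}
$$
\end{theorem}

In both theorems the difficulty is the lower bound. Tilting the entries so that $X$ has mean $M$ costs about $\frac{n^2}2\int h\,dE(M)$. We therefore need a matrix $M$ that has the desired spectrum, and whose entries have the optimal distribution in \eqref{defH}. Uniformly random eigenvectors will not do. They make the entries Gaussian, which for bounded $\mu$ has infinite cost. The following theorem says that the second moment is the only link between the two distributions. We write $d_2$ for the quadratic Wasserstein distance.

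\begin{theorem}\label{inverse}
Let $\tau$ and $\nu$ be any two probability measures on $\bbR$ with mean $0$ and variance $1$. There are real symmetric $n\times n$ matrices $M_n$, $n\ge1$, such that
$$
d_2(E(M_n),\tau)\to0\qquad\text{and}\qquad d_2(L(M_n/\sqrt n),\nu)\to0 .
$$
\end{theorem}

We do not prove a large deviation principle at the scale $a_n=\sqrt n$. But Theorem \ref{inverse} holds at that scale, and it shows which distributions can be reached there. For a probability measure $\nu$ let
$$
I_-(\nu)=-\inf_{U\ni\nu}\limsup_{n\to\infty}\frac1{n^2}\log\bbP[L(X/\sqrt n)\in U],
$$
where $U$ runs over weakly open sets. Define $I_+(\nu)$ in the same way with $\liminf$. Let $\cD$ be the compact set of probability measures with mean $0$ and variance at most $1$. Let $\sigma_s$ be the semicircle law of variance $s$, with $\sigma_0=\delta_0$, and let $\boxplus$ denote free convolution.

\begin{theorem}\label{signs}
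Let $\mu$ be uniform on $\{-1,1\}$. If $\nu\notin\cD$ then $I_-(\nu)=I_+(\nu)=\infty$. If $\nu\in\cD$ and $\nu=\eta\boxplus\sigma_s$ with $\eta\in\cD$ and $s\ge0$, then
$$
\tfrac12h\big(\sqrt{1-m_2(\nu)}\big)\le I_-(\nu)\le I_+(\nu)\le\tfrac12h\big(\sqrt{1-s}\big).
$$
In particular $I_+\le\frac12\log2$ on all of $\cD$, and $I_\pm(\sigma_s)=\frac12h(\sqrt{1-s})$ for $0\le s\le1$.
\end{theorem}

Several ideas in the proofs come from elsewhere. The upper bound for Theorem \ref{main} uses a net of matrices of low rank, as in \cite{A1,CD}. The function $H$ is a relative of the convex minorant of $h(\sqrt x)$ that appears in the work of Lubetzky and Zhao \cite{LZ}. The last step in the proof of Theorem \ref{inverse} is modelled on the construction of strongly regular graphs and equiangular frames from Steiner systems \cite{GS,FMT}; an approximate form of that construction is in \cite{BO}. Our use of Gauss sums follows the construction of mutually unbiased bases \cite{WF}.

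\section{Some lemmas}

We write $\|A\|_{HS}$ for the Hilbert--Schmidt norm, $\mathbf J$ for a matrix of ones, and $e(x)=e^{2\pi ix}$. Three standard facts on symmetric matrices will be used freely. A perturbation of operator norm $\epsilon$ moves each eigenvalue by at most $\epsilon$. A perturbation of rank $s$ changes the number of eigenvalues in a half line by at most $s$. Finally, by the Hoffman--Wielandt inequality,
\begin{equation}\label{HW}
d_2(L(A),L(B))^2\le n^{-1}\|A-B\|_{HS}^2 .
\end{equation}

\begin{lemma}\label{propH}
The function $H$ is nondecreasing, convex and lower semicontinuous on $[0,\infty)$. Moreover $H(x)\ge c_\mu x$, and $H(x)/x\to c_\mu$ as $x\to0$.
\end{lemma}

\begin{proof}
Monotonicity is clear, and convexity holds because $\Var\tau$ is concave in $\tau$. We have $\int h\,d\tau\ge c_\mu\Var\tau$. The measures $(1-\epsilon)\delta_{\bar x}+\epsilon\delta_y$ with $\epsilon\to0$ then give the limit at $0$.

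If $\mu$ has unbounded support, then $H$ is finite and hence continuous. Otherwise let $[a,b]$ be the convex hull of the support and put $x_*=(b-a)^2/4$. Then $H$ is finite and continuous on $[0,x_*)$, and infinite beyond $x_*$. Measures on $[a,b]$ whose variance tends to $x_*$ converge to $\frac12(\delta_a+\delta_b)$. Since $h$ is lower semicontinuous, so is $H$ at $x_*$.
\end{proof}

The remaining lemmas prepare for Theorem \ref{inverse}. We fix $\tau$ and $\nu$ as in that theorem, and a small $\delta>0$. We will twice use the following form of the theorem of Frankl--R\"odl and Pippenger; see \cite[Section 4.7]{AS}.

\begin{lemma}\label{nibble}
For every $s\ge2$ and $\delta>0$ there is $\epsilon>0$ with the following property. Suppose that in an $s$-uniform hypergraph every vertex lies in exactly $\Delta\ge1$ edges, and any two vertices lie together in at most $\epsilon\Delta$ edges. Then some family of disjoint edges covers all but a fraction $\delta$ of the vertices.
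\end{lemma}

The first step is to realize $\nu$ by a signed graph, which may be very sparse.

\begin{lemma}\label{graph}
There are a number $D\ge4$ and a symmetric matrix $F$, with entries in $\{0,1,-1\}$ and zero diagonal, such that every row of $F$ has between $(1-\delta)D$ and $(1+\delta)D$ nonzero entries, and
$$
d_2(L(F/\sqrt D),\nu)\le\delta .
$$
\end{lemma}

\begin{proof}
Let $\ell\ge4$ be a large power of $2$. Choose $y_1,\dots,y_\ell$ with average $0$ and mean square $1$, whose empirical distribution is within $\delta/2$ of $\nu$. Let $W$ be a Hadamard matrix of order $\ell$, and put $A=\ell^{-1}W\operatorname{diag}(y)W^T$. This matrix has eigenvalues $y_i$, and $A_{u,u}=0$ and $(A^2)_{u,u}=1$ for every $u$. We will spread each entry of $A$ over a block, spreading the larger entries more.

Let $S$ run over the subsets of $\{1,\dots,\ell\}$ of size $1$ or $2$. For a pair $\{u,v\}$, let $\gamma_S(u,v)$ be $1$ if $S$ contains exactly one of $u$ and $v$, and $0$ otherwise. The function $\gamma_{\{u\}}+\gamma_{\{v\}}-\gamma_{\{u,v\}}$ is twice the indicator of the pair $\{u,v\}$. So the $\gamma_S$ span all functions of pairs, and there are real numbers $w_S$ with
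$$
\sum_Sw_S\gamma_S(u,v)=\log (A_{u,v})^2\qquad\text{whenever }A_{u,v}\ne0 .
$$
Note also that $\sum_S\gamma_S=2\ell-2$ identically.

Hadamard matrices exist in all orders $2^i12^j$, and $\log12/\log2$ is irrational. Hence, as $t\to\infty$, there are Hadamard matrices $W_S$ of orders $m_S=(1+o(1))e^{w_S+t}$. With $D=e^{(2\ell-2)t}$ we get
\begin{equation}\label{spread}
\prod_{S:\gamma_S(u,v)=1}m_S=(1+o(1))\,D\,(A_{u,v})^2\qquad\text{whenever }A_{u,v}\ne0 .
\end{equation}
Let $U_u=\bigotimes_SU_{u,S}$, where $U_{u,S}$ is $m_S^{-1/2}W_S$ if $u\in S$ and the identity of order $m_S$ otherwise. The block matrix $B=\{A_{u,v}U_uU_v^T\}$ is orthogonally equivalent to $A\otimes I$, so $L(B)=L(A)$. It has zero diagonal and rows of length $1$.

The factor $U_{u,S}U_{v,S}^T$ is the identity if $\gamma_S(u,v)=0$. Otherwise all its entries are $\pm m_S^{-1/2}$. By \eqref{spread}, every nonzero entry of $B$ has modulus $(1+o(1))D^{-1/2}$, so each row has $(1+o(1))D$ of them. Let $F$ be the matrix of signs of the entries of $B$. By \eqref{HW} it has the required properties for large $t$.
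\end{proof}

The second step is to realize $\tau$ by a trigonometric polynomial in which no frequency is a harmonic of another. Let $\bbT=\bbR/\bbZ$.

\begin{lemma}\label{trig}
There are an integer $q\ge2$, an even integer $K$, pairwise linearly independent vectors $\xi_1,\dots,\xi_K\in\bbZ^q$, and nonzero real numbers $c_i$ with $2\sum c_i^2=1$, such that the distribution of
$$
f(x)=\sum_{i=1}^Kc_i\big[e(\langle\xi_i,x\rangle)+e(-\langle\xi_i,x\rangle)\big]
$$
on $\bbT^q$ is within $\delta$ of $\tau$ in $d_2$.
\end{lemma}

\begin{proof}
Average the quantile function of $\tau$ over $2^s$ equal intervals, with $s$ large. This gives a function $g$ of independent uniform signs $\epsilon_1,\dots,\epsilon_s$ that has mean $0$ and a distribution within $\delta/2$ of $\tau$. It is a linear combination of nonempty products of the $\epsilon_i$.

Let $q=s\ell$, and substitute $\epsilon_i=\prod_{j=1}^\ell\sgn\cos(2\pi x_{i,j})$. Then $g$ becomes a real even function on $\bbT^q$ with the same distribution. The function $\sgn\cos(2\pi x)$ has a fraction $8/\pi^2$ of its squared $L^2$ norm on the frequencies $\pm1$. So a nonempty product of the $\epsilon_i$ has at most a fraction $(1-8/\pi^2)^\ell$ of its squared norm on the frequencies that have no coordinate equal to $\pm1$.

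For large $\ell$, therefore, $g$ is as close as we like in $L^2$ to a real even trigonometric polynomial all of whose frequencies have a coordinate $\pm1$. Two such frequencies are proportional only if they agree up to sign. If necessary we add one more pair of frequencies, with a tiny coefficient, to make $K$ even. Then we normalize.
\end{proof}

Now we combine $F$ and $f$. For distinct primes $p_1,\dots,p_K$ with product $m$, consider the groups
$$
\Gamma=\bbT^q\times\prod_{j=1}^K\bbF_{p_j}\ \supset\ \Gamma_0=(m^{-1}\bbZ/\bbZ)^q\times\prod_{j=1}^K\bbF_{p_j}.
$$
The characters of $\Gamma$ are the pairs $\chi=(\xi,\omega)\in\bbZ^q\times\prod_j\bbF_{p_j}$, acting by $\chi(x,a)=e(\langle\xi,x\rangle+\sum_j\omega_ja_j/p_j)$. Let
$$
T=\bigcup_{i=1}^K\{(\pm\xi_i,\omega):\ \omega_i=0\}.
$$
We attach to each edge of $F$ a function with the same distribution as $f$. The sizes of the primes will correct the unequal sizes of the $c_i$, and Legendre symbols will correct their signs.

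\begin{lemma}\label{gauss}
The primes can be chosen, as large as we like, so that there are real functions $\phi_{u,v}=\sum_{\chi\in T}\hat\phi_{u,v}(\chi)\chi$ on $\Gamma$, indexed like the entries of $F$, with the following properties.
\begin{enumerate}
\item[(i)] $\phi_{v,u}(z)=\phi_{u,v}(-z)$, and $\phi_{u,v}=0$ if $F_{u,v}=0$.
\item[(ii)] If $F_{u,v}\ne0$, the distribution of $\phi_{u,v}$ on any coset of $\Gamma_0$ is within $2\delta$ of $\tau$ in $d_2$.
\item[(iii)] For each $\chi\in T$ the matrix $\{\hat\phi_{u,v}(\chi)\}$ is unitarily equivalent to $\kappa_\chi F$, where $|\kappa_\chi|T|^{1/2}-1|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the $\xi_i$ are pairwise independent, there are $g_1,\dots,g_K\in\bbZ^q$ such that $s_{i,j}=\langle\xi_i,g_j\rangle$ vanishes exactly when $i=j$. Let $Q=8\prod_{i\ne j}|s_{i,j}|$. By the prime number theorem for progressions, there are arbitrarily large distinct primes $p_j\equiv1\pmod Q$ such that the numbers $c_j^2p_j$ agree up to a factor $1+\delta$. By quadratic reciprocity, $\pm s_{i,j}$ is a nonzero square modulo $p_j$ when $i\ne j$.

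Let $\epsilon_j=\prod_{l\ne j}\sgn c_l$. Since $K$ is even, $\prod_{j\ne i}\epsilon_j=\sgn c_i$. Every fixed graph is an induced subgraph of all sufficiently large Paley graphs \cite{BT}. So for each $j$ there are elements $t_{j,u}\in\bbF_{p_j}$, distinct for distinct $u$, whose differences have Legendre symbols
$$
\Big(\frac{t_{j,u}-t_{j,v}}{p_j}\Big)=\epsilon_jF_{u,v}\qquad\text{whenever }F_{u,v}\ne0 .
$$
For these $u,v$ define
$$
\phi_{u,v}(x,a)=f\Big(x+\sum_{j=1}^K\frac{a_j^2(t_{j,u}-t_{j,v})^{-1}}{p_j}\,g_j\Big),
$$
where each numerator is computed in $\bbF_{p_j}$. Put $\phi_{u,v}=0$ for the other pairs. Property (i) holds because $f$ is even. On a coset of $\Gamma_0$, for each fixed $a$, the argument of $f$ runs over a translate of the grid of mesh $1/m$. As $f$ is Lipschitz, (ii) holds when $m$ is large.

For (iii) we expand
$$
\phi_{u,v}(x,a)=\sum_{i,\pm}c_i\,e(\pm\langle\xi_i,x\rangle)\prod_{j\ne i}e\Big(\pm\frac{s_{i,j}a_j^2(t_{j,u}-t_{j,v})^{-1}}{p_j}\Big).
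$$
The $i$th term does not involve $a_i$, so only characters in $T$ occur. For a prime $p\equiv1\pmod4$ and $b\ne0$ in $\bbF_p$, Gauss's formula gives
$$
\frac1p\sum_{a\in\bbF_p}e\Big(\frac{ba^2-\omega a}p\Big)=\frac1{\sqrt p}\Big(\frac bp\Big)e\Big(-\frac{\omega^2(4b)^{-1}}p\Big).
$$
For $\chi=(\pm\xi_i,\omega)\in T$, put $\zeta_u=\prod_{j\ne i}e(\mp\omega_j^2(4s_{i,j})^{-1}t_{j,u}/p_j)$. Since $K-1$ is odd, we obtain
$$
\hat\phi_{u,v}(\chi)=c_i\,\zeta_u\bar\zeta_v\prod_{j\ne i}\frac{\epsilon_jF_{u,v}}{\sqrt{p_j}}
=|c_i|\sqrt{\frac{p_i}m}\ \zeta_uF_{u,v}\bar\zeta_v .
$$
This matrix is unitarily equivalent to $\kappa_\chi F$ with $\kappa_\chi=|c_i|\sqrt{p_i/m}$. The numbers $\kappa_\chi^2$ agree up to a factor $1+\delta$. Their sum over $T$ is $2\sum c_i^2=1$, because $2m/p_i$ characters belong to the index $i$. This proves (iii).
\end{proof}

The set $T$ is a small part of the dual of $\Gamma_0$, so a matrix built directly from the $\phi_{u,v}$ would have a large kernel. To remove the kernel, we nearly tile the dual of a larger group with copies of $T$. We fix the primes in Lemma \ref{gauss} so large that the $\xi_i$ remain pairwise independent modulo each $p_j$.

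\begin{lemma}\label{tile}
For every sufficiently large prime $w$ there are a finite abelian group $G$ and a set $\Psi$ of homomorphisms $G\to\Gamma$ such that:
\begin{enumerate}
\item[(i)] the image of each $\psi\in\Psi$ contains $\Gamma_0$;
\item[(ii)] the characters $\chi\circ\psi$, for $(\chi,\psi)\in T\times\Psi$, are distinct, and $|T||\Psi|\ge(1-\delta)|G|$;
\item[(iii)] $|G|/w$ and $|\Psi|/w$ do not depend on $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the dual of $\Gamma_0$ with $\prod_j\bbF_{p_j}^{q+1}$. The restriction of $(\xi,\omega)\in T$ has components $(\xi\bmod p_j,\omega_j)$, all of them nonzero. If $\chi,\chi'\in T$ and $\chi'\ne\pm\chi$, then for some $j$ their $j$th components are linearly independent. This is clear if they involve different $\xi_i$. Otherwise we may change a sign so that they have the same $\xi$, and take $j$ with $\omega_j\ne\omega'_j$.

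Let $G_0=\prod_j\bbF_{p_j}^d$, which we identify with its dual. Form a hypergraph whose vertices are the pairs $\{\zeta,-\zeta\}$, where $\zeta\in G_0$ has all its components nonzero. Its edges are the images of $T$ under the maps $\alpha=(\alpha_j)$, where each $\alpha_j:\bbF_{p_j}^{q+1}\to\bbF_{p_j}^d$ is linear and injective. Every edge has $|T|/2$ vertices.

The group $\prod_jGL_d(\bbF_{p_j})$ is transitive on the vertices and on the maps $\alpha$. So the hypergraph is regular, and a uniformly random $\alpha$ gives a uniformly random edge. Let $\chi'\ne\pm\chi$. Given $\alpha(\chi)$, the probability that $\alpha(\chi')$ takes a specified value is at most $\max_j(p_j^d-p_j)^{-1}$. Hence the ratio of codegree to degree tends to $0$ as $d\to\infty$. The fraction of elements of $G_0$ with a zero component also tends to $0$.

By Lemma \ref{nibble}, for some $d$ there is a family of maps $\alpha$ for which the sets $\alpha(T)$ are disjoint and cover at least a fraction $1-\delta$ of $G_0$. Each $\alpha$ is the adjoint of a surjective homomorphism $\psi_\alpha:G_0\to\Gamma_0$.

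Choose $g_0\in\bbZ^q$ with $\langle\xi_i,g_0\rangle\ne0$ for all $i$, and let $w$ be a prime that divides none of these numbers. Put $G=G_0\times\bbF_w$, and let $\Psi$ consist of the maps
$$
\psi_{\alpha,s}(z,y)=\psi_\alpha(z)+(sy\,g_0/w,\,0),\qquad s\in\bbF_w,
$$
with $\alpha$ in the family. For $\chi=(\xi,\omega)\in T$, the character $\chi\circ\psi_{\alpha,s}$ is $(\alpha(\chi),s\langle\xi,g_0\rangle)$. Its first component determines $\alpha$ and $\chi$, and its second then determines $s$.
\end{proof}

\section{Construction}

\begin{proof}[Proof of Theorem \ref{inverse}]
It is enough to find, for each small $\delta$ and all large $n$, a matrix for which both distances are $O(\sqrt\delta)$. All implied constants below are absolute. We take the objects constructed in Section 2 and let the prime $w$ be large. Put
$$
b=\lfloor(1-\delta)D|\Psi|\rfloor,\qquad N=b|G| .
$$

Regard $F$ as a graph, with an edge wherever $F_{u,v}\ne0$. A copy of it in the complete graph on $\{1,\dots,b\}$ is given by an injection $\iota$ of its vertex set. By symmetry all pairs of points are edges of equally many copies. Given that one pair is an edge of a random copy, the probability that another specified pair is also an edge tends to $0$ as $b\to\infty$. By Lemma \ref{nibble}, there is a family of edge-disjoint copies that covers at least a fraction $1-\delta$ of all pairs.

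The degrees of $F$ are at least $(1-\delta)D$, so each point lies in at most $|\Psi|$ of these copies. To every incidence $(\iota,u)$ we can therefore assign a map $\psi_{\iota,u}\in\Psi$, in such a way that different incidences at the same point $\iota(u)$ receive different maps. The degrees are also at most $(1+\delta)D$, so the number of incidences is at least
\begin{equation}\label{incid}
\frac{(1-\delta)b(b-1)}{(1+\delta)D}=(1-O(\delta))\,b|\Psi| .
\end{equation}

Define a matrix $M$, indexed by $\{1,\dots,b\}\times G$, by
$$
M_{(\iota(u),z),(\iota(v),z')}=\phi_{u,v}\big(\psi_{\iota,u}(z)-\psi_{\iota,v}(z')\big)
$$
for $\iota$ in the family and $F_{u,v}\ne0$. All other entries are $0$. The definition is consistent because the copies are edge-disjoint, and $M$ is real and symmetric by Lemma \ref{gauss}(i).

Consider first the entries. In each block that we have filled, the argument of $\phi_{u,v}$ runs, for fixed $z'$, uniformly over a union of cosets of $\Gamma_0$. These blocks make up a fraction $1-O(\delta)$ of $M$. Lemma \ref{gauss}(ii), the convexity of $d_2^2$ and the equality $d_2(\delta_0,\tau)=1$ give $d_2(E(M),\tau)=O(\sqrt\delta)$.

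Now consider the eigenvalues. For an incidence $(\iota,u)$ and $\chi\in T$, let $\mathbf e_{\iota,u,\chi}$ be the vector that equals $|G|^{-1/2}\chi\circ\psi_{\iota,u}$ on $\{\iota(u)\}\times G$ and vanishes elsewhere. These vectors are orthonormal by Lemma \ref{tile}(ii). By that lemma and \eqref{incid}, there are $(1-O(\delta))N$ of them. Expanding $\phi_{u,v}$ in characters gives
$$
M=|G|\sum_\iota\sum_{\chi\in T}\sum_{u,v}\hat\phi_{u,v}(\chi)\,\mathbf e_{\iota,u,\chi}\,\mathbf e_{\iota,v,\chi}^* .
$$
By Lemma \ref{gauss}(iii), $M$ is unitarily equivalent to the direct sum of the matrices $|G|\kappa_\chi F$, one for each pair $(\iota,\chi)$, and a zero matrix of order $O(\delta)N$. Moreover
$$
\frac{|G|\kappa_\chi}{\sqrt N}=(1+O(\delta))\sqrt{\frac{|G|}{D|T||\Psi|}}=\frac{1+O(\delta)}{\sqrt D}.
$$
Lemma \ref{graph} now gives $d_2(L(M/\sqrt N),\nu)=O(\sqrt\delta)$.

Finally, $N$ is asymptotic to a constant multiple of $w^2$, and the ratio of consecutive primes tends to $1$. For each large $n$ we can thus choose $w$ with $(1-\delta)n\le N\le n$, and pad $M$ with zeros.
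\end{proof}

We will use the theorem in the following form.

\begin{lemma}\label{round}
Let $\tau$ be a finitely supported probability measure, and let $\nu$ be a probability measure with mean $0$ and $m_2(\nu)\le\Var\tau$. There are symmetric $n\times n$ matrices $A_n$, with all entries in the support of $\tau$, such that $E(A_n)\to\tau$ and $L(A_n/\sqrt n)\to\nu$ weakly.
\end{lemma}

\begin{proof}
The case $\Var\tau=0$ is trivial. In general $\nu$ is a weak limit of measures $(1-\epsilon)\nu+\frac\epsilon2(\delta_y+\delta_{-y})$ of variance exactly $\Var\tau$. By a diagonal argument we may therefore assume that $m_2(\nu)=\Var\tau>0$.

Apply Theorem \ref{inverse} after centering and scaling, and restore the mean of $\tau$ by adding a multiple of $\mathbf J$, which has rank one. Then round each entry to the nearest point of the support of $\tau$. Since the distribution of the entries converges to $\tau$ in $d_2$, rounding changes the matrix by $o(n)$ in Hilbert--Schmidt norm. By \eqref{HW} this affects neither limit.
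\end{proof}

\begin{remark}
Consider sequences of graphs on $n$ vertices whose edge density tends to $p$, with adjacency matrices $A_n$. The weak limits of $L(A_n/\sqrt n)$ are exactly the probability measures with mean $0$ and variance at most $p(1-p)$. Necessity follows from the trace and the Hilbert--Schmidt norm of $A_n-p\mathbf J$. For sufficiency, take $\tau$ to be Bernoulli in Lemma \ref{round} and delete the diagonal.
\end{remark}

\section{Lower bound}

We use the usual entropy inequality. If $Q$ has relative entropy $\mathcal H$ with respect to $\bbP$, then for any event $A$ with $Q(A)>0$,
\begin{equation}\label{entropy}
\log\bbP(A)\ge-\frac{\mathcal H+\log2}{Q(A)} .
\end{equation}

\begin{theorem}\label{lower}
Under the assumptions of Theorem \ref{main}, for every open $U\subset\cM$ and every $\rho\in U$,
$$
\liminf_{n\to\infty}\frac1{k_na_n^2}\log\bbP[\rho_n(X)\in U]\ge-J(\rho).
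$$
\end{theorem}

\begin{proof}
A symmetric matrix with independent, centered, uniformly sub-Gaussian entries has operator norm $O(\sqrt n)=o(a_n)$ with probability tending to $1$; see \cite[Section 4.4]{V}. Applied to $X-\bar x\mathbf J$, this settles the case $\rho=0$. So let $x=m_2(\rho)>0$, assume that $J(\rho)<\infty$, and fix $\epsilon>0$.

We first simplify $\rho$. Remove a small neighborhood of $0$ and multiply by a constant slightly below $1$. This gives a finite measure $\rho'\in U$ with $m_2(\rho')<x$. Next add one atom, so that the total mass becomes a large number $B$ and the first moment becomes $0$. The atom lies at distance $O(1/B)$ from the origin and adds $O(1/B)$ to the second moment. We obtain a probability measure $\nu$ with mean $0$ such that
$$
B\nu\in U,\qquad x':=B\,m_2(\nu)<x,
$$
where any mass at $0$ is ignored.

Next we choose the entries. Fix $x''\in(x',x)$. There is $r'>r$ with $H_{r'}(x'')\le H_r(x)+\epsilon$. Indeed, we can take $r'=rx/x''$ if $r>0$, and by Lemma \ref{propH} any small $r'$ will do if $r=0$. So there is a finitely supported $\tau$ with $\Var\tau\ge r'x''$ and
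\begin{equation}\label{cost}
\int h\,d\tau\le r'(H_r(x)+2\epsilon).
\end{equation}
Contract $\tau$ slightly towards $\bar x$. This preserves \eqref{cost}, and we still have $\Var\tau\ge r'x'$. Every point $y$ of the new support lies in the interior of the convex hull of the support of $\mu$. It is therefore the mean of an exponential tilt $\mu_y$ of $\mu$, which is sub-Gaussian and has relative entropy $h(y)$.

By Lemma \ref{round}, there are $\ell\times\ell$ matrices $A_\ell$ with entries in the support of $\tau$ such that
$$
E(A_\ell)\to\tau,\qquad L\big(A_\ell/\sqrt{r'B\ell}\big)\to\nu .
$$
Take
$$
\ell=\lfloor Bk_n\rfloor,\qquad s=\Big\lfloor\frac{a_n}{B\sqrt{r'k_n}}\Big\rfloor .
$$
Both tend to infinity, since $k_n\to\infty$ and $k_n=o(n)=o(a_n^2)$. We have $(s\ell)^2\sim k_na_n^2/r'$. As $r'>r$, it follows that $s\ell\le n$ for large $n$.

Let $M$ be the $n\times n$ matrix that has $A_\ell\otimes\mathbf J_s$ in its upper left corner and $\bar x$ everywhere else. Up to a perturbation of rank $2$, its nonzero eigenvalues are those of $sA_\ell$. Since $s\sqrt{r'B\ell}\sim a_n$ and $\ell/k_n\to B$, we get $\rho_n(M)\to B\nu$.

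Let $Q_n$ be the law under which the $x_{i,j}$, $i\le j$, are independent with distributions $\mu_{M_{i,j}}$. With $Q_n$-probability tending to $1$, the matrix $X-M$ has operator norm $o(a_n)$, and hence $\rho_n(X)\in U$. The relative entropy of $Q_n$ is
$$
\sum_{i\le j}h(M_{i,j})=\frac{(s\ell)^2}2\Big(\int h\,d\tau+o(1)\Big)\le k_na_n^2\,\big(J(\rho)+\epsilon+o(1)\big).
$$
We apply \eqref{entropy} and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main2}]
Let $U$ be a weak neighborhood of $\nu$, where $J_\beta(\nu)<\infty$, and let $\epsilon>0$. By the homogeneity of $V$, there is a finitely supported $\tau$ with $\Var\tau=m_2(\nu)$ and $\frac12\int V\,d\tau\le J_\beta(\nu)+\epsilon$. Take $A_n$ from Lemma \ref{round}. By \eqref{HW}, if $\delta$ is small and $n$ is large, then $L(X/a_n)\in U$ on the event
$$
|x_{i,j}/t_n-(A_n)_{i,j}|\le\delta\quad\text{for all }i\le j .
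$$
For each fixed $y$, assumption \eqref{weib} gives
$$
\mu\big([t(y-\delta),t(y+\delta)]\big)\ge\exp[-t^\beta(V(y)+o(1))]\qquad\text{as }t\to\infty.
$$
Only finitely many values $y$ occur. So the event has probability at least $\exp[-n^2t_n^\beta(J_\beta(\nu)+\epsilon+o(1))]$.
\end{proof}

\section{Upper bound}

Let $\Pi=I-n^{-1}\mathbf J$ be the projection that annihilates the vector $\mathbf 1$ of ones. Let $S_m(X)^2$ be the sum of the $m$ largest squares of eigenvalues of $\Pi X\Pi$. Equivalently,
$$
S_m(X)=\sup_{Y\in\mathcal Y_m}\operatorname{Tr}(XY),
$$
where $\mathcal Y_m$ is the set of symmetric $Y$ with rank at most $m$, $\|Y\|_{HS}=1$ and $Y\mathbf 1=0$.

\begin{lemma}\label{net}
For $1\le m\le n$, $s>0$ and $0<\epsilon<\frac12$,
$$
\bbP[S_m(X)\ge s]\le\Big(\frac{18}\epsilon\Big)^{3nm}\exp\Big[-\frac{n^2}2H\Big(\frac{(1-2\epsilon)^2s^2}{n^2}\Big)\Big].
$$
\end{lemma}

\begin{proof}
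Fix $Y\in\mathcal Y_m$ and $t>0$, and suppose that the event $A=\{\operatorname{Tr}(XY)\ge t\}$ has positive probability. Let $M$ be the conditional mean of $X$ given $A$, and let $c$ be the average of its entries. Since $Y\mathbf 1=0$,
$$
t\le\operatorname{Tr}((M-c\mathbf J)Y)\le\|M-c\mathbf J\|_{HS}=n\sqrt{\Var E(M)} .
$$
The conditional law has relative entropy $-\log\bbP(A)$. Since $\bbP$ is a product measure, this is at least the sum of the relative entropies of the marginals. Therefore
$$
-\log\bbP(A)\ge\sum_{i\le j}h(M_{i,j})\ge\frac{n^2}2\int h\,dE(M)\ge\frac{n^2}2H\Big(\frac{t^2}{n^2}\Big).
$$

The $n\times n$ matrices of rank at most $m$ and Hilbert--Schmidt norm $1$ can be covered by $(9/\epsilon)^{(2n+1)m}$ balls of radius $\epsilon$ \cite[Lemma 3.1]{CP}. So $\mathcal Y_m$ contains an $\epsilon$-net $\mathcal N$ with at most $(18/\epsilon)^{3nm}$ points. If $Y,Y'\in\mathcal Y_m$ are within $\epsilon$ of each other, the spectral theorem writes $Y-Y'$ as a combination of two elements of $\mathcal Y_m$ with coefficients in $[0,\epsilon]$. Hence
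$$
(1-2\epsilon)S_m(X)\le\max_{Y\in\mathcal N}\operatorname{Tr}(XY),
$$
and a union bound finishes the proof.
\end{proof}

\begin{theorem}\label{upper}
Under the assumptions of Theorem \ref{main}, for every closed $C\subset\cM$,
$$
\limsup_{n\to\infty}\frac1{k_na_n^2}\log\bbP[\rho_n(X)\in C]\le-\inf_CJ .
$$
\end{theorem}

\begin{proof}
We may assume that $\inf_Cm_2>0$. Let $0<x<\inf_Cm_2$. We claim that there is an integer $B$ such that, for all $n\ge B$ and all symmetric $X$,
\begin{equation}\label{claim}
\rho_n(X)\in C\quad\Longrightarrow\quad S_{\lceil Bk_n\rceil}(X)^2>x\,k_na_n^2 .
\end{equation}
Suppose not, and take a counterexample $X$ for each $B$. If $B\delta^2>x$, then fewer than $Bk_n$ eigenvalues of $\Pi X\Pi$ exceed $\delta a_n$ in modulus, and so
$$
\int_{|y|>\delta}y^2\,\rho_n(\Pi X\Pi)(dy)\le x .
$$
For each $\delta>0$ this holds for all large $B$. A subsequence of the measures $\rho_n(\Pi X\Pi)$ therefore converges in $\cM$ to some $\rho$ with $m_2(\rho)\le x$. The difference $X-\Pi X\Pi$ has rank at most $2$, and $k_n\to\infty$, so $\rho_n(X)$ has the same limit. Then $\rho\in C$, which contradicts the choice of $x$.

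Now combine \eqref{claim} with Lemma \ref{net}. The logarithm of the size of the net is $O(nk_n)$, which is $o(k_na_n^2)$ because $a_n/\sqrt n\to\infty$. Using Lemma \ref{propH} we get
$$
\limsup_{n\to\infty}\frac1{k_na_n^2}\log\bbP[\rho_n(X)\in C]\le-\tfrac12H_r\big((1-2\epsilon)^2x\big).
$$
Let $\epsilon\to0$ and $x\uparrow\inf_Cm_2$. The function $H_r$ is left continuous and tends to infinity, and $\inf_Cm_2$ is attained if it is finite. So the right side tends to $-\inf_CJ$.
\end{proof}

By Lemma \ref{propH} the level sets of $J$ have the form $\{m_2\le x\}$, so they are compact. Together with Theorems \ref{lower} and \ref{upper}, this proves Theorem \ref{main}.

\begin{proof}[Proof of the upper bound in Theorem \ref{main2}]
By \eqref{weib}, $\int e^{\theta V}d\mu<\infty$ for all $\theta<1$. As $t_n\to\infty$, Chebyshev's inequality gives, for each $y>0$,
$$
\limsup_{n\to\infty}\frac1{n^2t_n^\beta}\log\bbP\Big[\sum_{i\le j}V(x_{i,j}/t_n)>yn^2\Big]\le-y .
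$$
Off this event, the matrix $Z=X/t_n$ satisfies $\int V\,dE(Z)\le2y$. So the average $c$ of its entries is bounded, and $\frac12c_*(\Var E(Z))^{\beta/2}\le y$. By H\"older's inequality and $\beta>2$, we also have
$$
\sum_i|Z_{i,i}|=O(n^{1+1/\beta})=o(n^{3/2}).
$$
Thus $L((Z-c\mathbf J)/\sqrt n)$ has second moment $\Var E(Z)$ and mean $o(1)$. It follows that $L(X/a_n)$ is within L\'evy distance $o(1)$ of the set $\{J_\beta\le y\}$, uniformly off the event. This set is compact, so a closed set disjoint from it is avoided for large $n$. This proves the upper bound, and shows that $J_\beta$ is a good rate function.
\end{proof}

\section{The Wigner scale}

Let $\mu$ be uniform on $\{-1,1\}$. Then
\begin{equation}\label{series}
h(\sqrt x)=\sum_{j\ge1}\frac{x^j}{2j(2j-1)}\qquad(0\le x\le1)
\end{equation}
is convex in $x$, and $h(1)=\log2$. By Jensen's inequality, $\int h\,d\tau\ge h(\sqrt{m_2(\tau)})$ for every $\tau$. Taking $\tau$ uniform on $\{\pm\sqrt x\}$, we see that $H(x)=h(\sqrt x)$.

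\begin{proof}[Proof of Theorem \ref{signs}]
The measure $L(X/\sqrt n)$ always has second moment $1$, and its mean is at most $n^{-1/2}$ in modulus. So each $\nu\notin\cD$ has a neighborhood whose probability is $0$ for large $n$.

Let $\nu=\eta\boxplus\sigma_s\in\cD$. Variances add under free convolution, so $m_2(\eta)\le1-s$. By Lemma \ref{round} there are matrices $A_n$ with entries $\pm\sqrt{1-s}$ such that $L(A_n/\sqrt n)\to\eta$. Let $Q_n$ be the law of independent signs with means $(A_n)_{i,j}$. Its relative entropy is $\frac12n(n+1)h(\sqrt{1-s})$.

Under $Q_n$ the entries of $X-A_n$ are independent, bounded and centered, and all have variance $s$. Pastur's theorem \cite[Chapter 18]{PS} says that adding such a matrix to $A_n$ convolves the limit of $L(A_n/\sqrt n)$ freely with $\sigma_s$. So $L(X/\sqrt n)\to\nu$ in $Q_n$-probability, and \eqref{entropy} gives the bound on $I_+$.

For the bound on $I_-$, we may assume that $x=1-m_2(\nu)>0$. Fix a small $\epsilon$ and a large $B$. The condition
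$$
\int\min(y^2,B^2)\,\nu'(dy)<m_2(\nu)+\epsilon
$$
on $\nu'$ defines a neighborhood of $\nu$. Suppose that $L(X/\sqrt n)$ lies in it. Since $\operatorname{Tr}X^2=n^2$, at most $n/B^2$ eigenvalues of $X$ exceed $B\sqrt n$ in modulus, and the sum of their squares is at least $(x-\epsilon)n^2$.

In the proof of Lemma \ref{net}, the condition $Y\mathbf 1=0$ served only to bound the variance of $E(M)$ from below, instead of its second moment. Here the second moment is enough, because $\int h\,d\tau\ge H(m_2(\tau))$. So the lemma also holds with $X$ in place of $\Pi X\Pi$, and it gives
$$
I_-(\nu)\ge\tfrac12h\big((1-2\epsilon)\sqrt{x-\epsilon}\big)-\frac3{B^2}\log\frac{18}\epsilon .
$$
Let $B\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{remark}
The rate for sign matrices differs from the Gaussian rate
$$
I_G(\nu)=\frac14m_2(\nu)-\frac12\iint\log|x-y|\,\nu(dx)\nu(dy)-\frac38
$$
of \cite{BG}, even among measures with variance $1$ and a bounded density. Fix $0<x<1$, and let $\eta\to\delta_0$ weakly through measures of mean $0$ and variance $x$. The measures $\nu=\eta\boxplus\sigma_{1-x}$ have variance $1$ and bounded densities, and they converge to $\sigma_{1-x}$. By Theorem \ref{signs} and the lower semicontinuity of $I_-$, both $I_-(\nu)$ and $I_+(\nu)$ tend to $\frac12h(\sqrt x)$. On the other hand, the double integral is upper semicontinuous on $\cD$, and it equals $-\frac14+\frac12\log(1-x)$ at $\sigma_{1-x}$. So by \eqref{series},
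$$
\liminf I_G(\nu)\ge-\tfrac14\log(1-x)>\tfrac12h(\sqrt x).
$$
\end{remark}

\end{document}
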